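\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ctd}{Ctd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
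\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spe}{\mathfrak s\mathbf p}
\newcommand{\ev}{\g_{\bar 0}}
\newcommand{\od}{\g_{\bar 1}}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathrm F}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\bAut}{\mathbf{Aut}\,}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Het}{H^1_{\text{\rm\'et}}}

\title{An elementary approach to the automorphisms and twisted loop algebras
of simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Grantcharov and Pianzola on the
automorphism groups and the twisted loop algebras of simple finite dimensional
Lie superalgebras. Torsors over $k[t^{\pm1}]$ are classified for all linear
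algebraic groups at once, by lifting the vector field $t\,d/dt$. Neither
Steinberg's theorem nor the theory of reductive group schemes is needed.
\end{abstract}

2020 MSC: Primary 17B67. Secondary 17B40, 20G15.

\section{Introduction}

A finite order automorphism $\sigma$ of a finite dimensional algebra $\g$
determines a twisted loop algebra $L(\g,\sigma)$. For a simple Lie algebra this
is Kac's model of an affine algebra, and only the symmetry of the Dynkin diagram
induced by $\sigma$ matters (\cite{K1}, Ch.~8). Serganova \cite{S} found the
outer automorphisms of the simple complex Lie superalgebras. Grantcharov and
Pianzola \cite{GP} then described the algebraic group $\G=\bAut\g$, and showed
that its component group $\F$ classifies the loop superalgebras, and indeed all
forms of $\g$ over $R=k[t^{\pm1}]$.

Their proof takes the group $\G(k)$ from \cite{S}. It then checks, family by
family, that $H^1$ vanishes for the twists of $\G^0$, using isogenies, the
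cohomological dimension of $R$, and the results of \cite{P1}. The shortest
uniform replacement for this check that we know is Pianzola's version of Serre's
Conjecture~I for Dedekind rings \cite{P2}. It rests on Steinberg's theorem
\cite{St} and on the theory of reductive group schemes. For other base fields
see \cite{CGP}, and for equivariant bundles on the projective line see
\cite{MT}.

We prove all five main theorems of \cite{GP} without these tools, and without
quoting any result of \cite{GP} or \cite{S}. There are three parts.

\medskip
(a) {\it The group $\bAut\g$} (\S\ref{sec:aut}). The input is Kac's description
of the superalgebras themselves \cite{K2}. The classical ones are handled
together by Schur's Lemma. In Cartan type, a single bracket condition recovers
the standard subalgebra $\g^0$, and the pair $(\g,\g^0)$ recovers the Grassmann
algebra.

(b) {\it Torsors over $R$} (\S\ref{sec:tors}). This is the main simplification,
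and it is independent of (a). Two loop torsors coming from the same component of
$\G$ are isomorphic because two dense open sets meet. Every torsor is a loop
torsor because $t\,d/dt$ lifts to a locally finite derivation of its coordinate
ring. The lift is written down from Birkhoff's factorization of matrices.

(c) {\it The passage from $R$ to $k$} (\S\ref{sec:ctd}), by means of the
centroid.

\medskip
Several of the ideas are borrowed. The use of Schur's Lemma in (a) is
Serganova's. Its organization around a Levi subalgebra appears in \cite{GP2},
where the table of \cite{GP} is assumed. Treating Cartan type through an
invariant filtration is the classical strategy (see \cite{Ru}), and Lemma
\ref{lem:real} is a case of the realization theorem of Guillemin--Sternberg and
Blattner \cite{Bl}. In (b), the density argument goes back to Gantmacher
\cite{Ga}, and untwisting by a cocharacter is the device of \cite{K1}, \S8.5.
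Lemma \ref{lem:local} is a variant of the reduction to finite subgroups of
\cite{CGR}. Projecting a connection onto a reductive subalgebra is standard (see
\cite{AB}), and logarithmic connections are used to lift torus actions in
\cite{BDP}. Part (c) follows \cite{ABP}. We have not found the resulting proof
of (b) in the literature.

\section{Conventions and notation}

The field $k$ is algebraically closed of characteristic zero, $R=k[t^{\pm1}]$,
and $\Z_n=\Z/n\Z$. We write $\g=\ev\oplus\od$ for a simple finite dimensional
Lie superalgebra over $k$, named as in \cite{GP}. Thus $\spe(n)$ and $\psq(n)$
are the two strange series. All morphisms of superalgebras are even. The affine
$k$-group of automorphisms of $\g$ is $\bAut\g$.

For a linear algebraic group $\G$ we put $\F=\G(k)/\G^0(k)$, and write
$\bar\sigma$ for the image of $\sigma$ in $\F$. We call $\G$ reductive if $\G^0$
is. Torsors are right torsors.

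\section{Loop algebras}\label{sec:loop}

Choose primitive $m$-th roots of unity $\zeta_m$ with $\zeta_{lm}^l=\zeta_m$.
Let $S_m=k[z^{\pm1}]$, where $z^m=t$. This is a Galois extension of $R$, whose
group is generated by $\gamma:z\mapsto\zeta_mz$. We regard $S_m$ as a subring of
$S_{lm}$. If $\sigma\in\Aut\g$ and $\sigma^m=1$, put
$$
L(\g,\sigma)=\bigoplus_{i\in\Z}\g_{(i)}\otimes z^i\subset\g\otimes S_m,
\qquad \g_{(i)}=\ker(\sigma-\zeta_m^i).
$$
This Lie superalgebra $L$ over $R$ does not depend on $m$. Multiplication by
$S_m$ and evaluation at $z=1$ give isomorphisms
\begin{equation}\label{eq:form}
L\otimes_RS_m\simeq\g\otimes S_m,\qquad L/(t-1)L\simeq\g .
\end{equation}

\section{Statements of the main theorems}

The following are the theorems of \cite{GP}, \S4.

\begin{theorem}\label{th:aut}
Let $\od\neq0$. The identity component $\G^0$ and the component group $\F$ of
$\bAut\g$ are as in the table below. The last column says whether the sequence
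$1\to\G^0\to\bAut\g\to\F_k\to1$ splits. The groups $\N_\g$ are the unipotent
groups defined in \S\ref{sec:cartan}.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}\hline
$\g$ & $\G^0$ & $\F$ & Split\\ \hline
$\fsl(m|n)$, $m>n\ge1$ & $(\SL_m\times\SL_n\times\G_m)/(\bmu_m\times\bmu_n)$
 & $\Z_2$ & iff $mn$ even\\
$\psl(n|n)$, $n\ge3$ & $(\SL_n\times\SL_n\times\G_m)/(\bmu_n\times\bmu_n)$
 & $\Z_2\times\Z_2$ & no\\
$\psl(2|2)$ & $\SL_2^3/(\bmu_2\times\bmu_2)$ & $\Z_2$ & yes\\
$\spe(n)$, $n\ge3$ & $(\SL_n\times\G_m)/\bmu_n$ & $1$ & yes\\
$\psq(n)$, $n\ge3$ & $\mathbf{PGL}_n$ & $\Z_4$ & yes\\
$\osp(2l|2n)$ & $(\SO_{2l}\times\Sp_{2n})/\bmu_2$ & $\Z_2$ & yes\\
$\osp(2l+1|2n)$ & $\SO_{2l+1}\times\Sp_{2n}$ & $1$ & yes\\
$F(4)$ & $(\mathbf{Spin}_7\times\SL_2)/\bmu_2$ & $1$ & yes\\
$G(3)$ & $\G_2\times\SL_2$ & $1$ & yes\\
$D(\alpha)$, $\alpha\in\{1,-2,-\frac12\}$ & $\SL_2^3/(\bmu_2\times\bmu_2)$
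 & $\Z_2$ & yes\\
$D(\alpha)$, $\alpha^3=1\ne\alpha$ & $\SL_2^3/(\bmu_2\times\bmu_2)$
 & $\Z_3$ & yes\\
$D(\alpha)$, other $\alpha\ne0,-1$ & $\SL_2^3/(\bmu_2\times\bmu_2)$
 & $1$ & yes\\ \hline
$W(n)$, $n\ge3$ & $\N_\g\rtimes\GL_n$ & $1$ & yes\\
$S(n)$, $n\ge4$ & $\N_\g\rtimes\GL_n$ & $1$ & yes\\
$S'(2l)$, $l\ge2$ & $\N_\g\rtimes\SL_{2l}$ & $1$ & yes\\
$H(2l)$, $l\ge3$ & $\N_\g\rtimes((\SO_{2l}\times\G_m)/\bmu_2)$ & $\Z_2$ & yes\\
$H(2l+1)$, $l\ge2$ & $\N_\g\rtimes(\SO_{2l+1}\times\G_m)$ & $1$ & yes\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Note.} The remaining simple members of the Cartan series are
classical: $W(2)\simeq\fsl(2|1)$, $S(3)\simeq\spe(3)$, $S'(2)\simeq\osp(1|2)$
and $H(4)\simeq\psl(2|2)$. One entry differs from \cite{GP}, where the sequence
for $\fsl(m|n)$ is said never to split. The isomorphism
$\fsl(2|1)\simeq\osp(2|2)$ already shows that a correction is needed.

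\begin{theorem}\label{th:coh}
The natural map $\Het(R,\bAut\g_R)\to\Het(R,\F_R)$ is a bijection.
\end{theorem}

\begin{theorem}\label{th:inv}
Let $\g_1,\g_2$ be simple finite dimensional Lie superalgebras with finite order
automorphisms $\sigma_1,\sigma_2$. If $L(\g_1,\sigma_1)\simeq L(\g_2,\sigma_2)$
over $k$, then $\g_1\simeq\g_2$.
\end{theorem}

\begin{theorem}\label{th:iso}
We have $L(\g,\sigma_1)\simeq L(\g,\sigma_2)$ over $k$ if and only if
$\bar\sigma_1$ is conjugate in $\F$ to $\bar\sigma_2$ or to $\bar\sigma_2^{-1}$.
\end{theorem}

\begin{theorem}\label{th:forms}
A Lie superalgebra over $R$ becomes isomorphic to $\g\otimes S$ over some
faithfully flat, finitely presented $R$-algebra $S$ if and only if it is
isomorphic to some $L(\g,\sigma)$. One can then take $S$ finite Galois over $R$.
\end{theorem}

\section{Generalities about algebraic groups}\label{sec:gen}

Affine algebraic $k$-groups are smooth. Hence a homomorphism which is bijective
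on $k$-points is an isomorphism, and it is enough to prove Theorem \ref{th:aut}
on $k$-points. Apart from descent and the vanishing of $H^1$ for vector bundles
on affine schemes \cite{Mi}, we use the following textbook facts. For (A) and
(B) see \cite{Bo}.

\medskip
(A) Unipotent groups are connected. The quotients of their descending central
series are vector groups, on which automorphisms act linearly. A semisimple
element of a connected group lies in a torus. The Lie algebra of the centralizer
of a semisimple element $\sigma$ is the fixed space of $\Ad\sigma$.

(B) Let $\G$ be reductive, with maximal torus $T$. Its representations are
completely reducible. The normalizer $N$ of $T$ is also that of $\Lie T$, and
$N^0=T$. Over any algebraically closed extension of $k$, a dense open subset of
$\Lie\G$ consists of elements whose centralizer is conjugate to $\Lie T$.

(C) (Newton--Puiseux; \cite{Se}, Ch.~IV, \S2.) The algebraic closure of $k((t))$
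is the union of the fields $k((t^{1/m}))$.

(D) (Birkhoff--Grothendieck; see \cite{HM}.) Vector bundles on $\mathbb P^1$ are
sums of line bundles. In terms of matrices: given $A_0\in\GL_n(k((z)))$ and
$A_\infty\in\GL_n(k((z^{-1})))$, there are $u\in\GL_n(k[z^{\pm1}])$ and an
integer diagonal matrix $a$ with
$$uA_0\in z^a\,\GL_n(k[[z]]),\qquad uA_\infty\in\GL_n(k[[z^{-1}]]).$$

\section{The proof of Theorem \ref{th:aut}}\label{sec:aut}

\subsection{The classical Lie superalgebras}

Here $\ev$ is reductive and equals $[\od,\od]$, so an automorphism is determined
by its action on $\od$. Put $\s=[\ev,\ev]$, and let $V_n$ be a standard module
of dimension $n$. We treat $\fsl(2|1)$ as $\osp(2|2)$, and $\osp(4|2)$ as
$D(1)$; the corresponding rows of the table agree. By \cite{K2}, \S2, the
$\s$-module $\od$ is of one of three kinds.

\medskip
(I) $\od=M_+\oplus M_-$, where $M_+\not\simeq M_-$ are irreducible and
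$[M_+,M_+]=[M_-,M_-]=0$. The summands are $V_m\otimes V_n^*$ and its dual for
$\fsl(m|n)$ and $\psl(m|m)$ with $m\ge3$. They are $S^2V_n$ and $\Lambda^2V_n^*$
for $\spe(n)$.

(II) $\od$ is irreducible. It is $V_m\otimes V_{2n}$ for $\osp(m|2n)$ with
$m\ne2$, the adjoint module for $\psq(n)$, $spin_7\otimes V_2$ for $F(4)$,
$V_7\otimes V_2$ for $G(3)$, and $V_2^{\otimes3}$ for $D(\alpha)$.

(III) $\od=Q\otimes M$, with $Q$ a trivial module of dimension $2$. Here
$M=V_2\otimes V_2$ for $\psl(2|2)$, and $M=V_{2n}$ for $\osp(2|2n)$.

\begin{lemma}\label{lem:C}
The group $C$ of automorphisms fixing $\s$ pointwise acts on $\od$ as $k^\times$
(by $\lambda^{\pm1}$ on $M_\pm$) in case {\rm(I)}, as $\{\pm1\}$ in case
{\rm(II)}, as ${\rm SL}(Q)$ for $\psl(2|2)$, and as ${\rm O}(Q)$ for
$\osp(2|2n)$.
\end{lemma}

\begin{proof}
Apply Schur's Lemma. In case (I) an element of $C$ acts by scalars $\lambda_\pm$
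on $M_\pm$, hence by $\lambda_+\lambda_-$ on $\ev\supset\s$. So
$\lambda_+\lambda_-=1$. In case (II) it acts by a scalar of square $1$. All
these scalars do give automorphisms.

In case (III) it acts as $A\otimes1$. Up to a scalar there is one equivariant
map $b$ from $M\otimes M$ to a given simple factor of $\s$. The component of the
odd bracket in that factor is therefore $\beta\otimes b$, with $\beta$ a nonzero
bilinear form on $Q$, and $A$ must preserve $\beta$. For $\psl(2|2)$ the map $b$
is skew, so $\beta$ is skew. Since $\ev=\s$, the condition $\det A=1$ is then
necessary and sufficient. For $\osp(2|2n)$, the form $\beta$ is proportional to
the symmetric form used to define $\g$, and ${\rm O}(Q)$ acts by conjugation.
\end{proof}

Let $\G'\subset\bAut\g$ be the image of $\SO_m\times\Sp_{2n}$ if
$\g=\osp(m|2n)$. In the other cases let it be the image of the product of $C^0$
and the simply connected group of $\s$. The kernel of this action consists of
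the central elements that act trivially on $\od$. These are
\begin{itemize}\itemsep0pt
\item $(a,b,a^{-1}b)$ with $a^m=b^n=1$, for $\fsl(m|n)$ and for $\psl(n|n)$,
$n\ge3$;
\item $(a,a^{-2})$ for $\spe(n)$, and $a$ for $\psq(n)$, with $a^n=1$;
\item $\pm(1,1)$ for $\osp(2l|2n)$ and $F(4)$, and $1$ for $\osp(2l+1|2n)$ and
$G(3)$;
\item the triples of signs with product $1$, for $\psl(2|2)$ and $D(\alpha)$.
\end{itemize}
So $\G'$ is the connected group in the second column of the table. By Lemma
\ref{lem:C} it contains $C$, except for $\psq(n)$ and $\osp(2|2n)$, where
$C\cap\G'$ has index $2$ in $C$. (In the other cases of type (II), the sign $-1$
comes from the last factor $\Sp_{2n}$ or $\SL_2$.) Since $\G'$ induces exactly
the inner automorphisms of $\s$, the kernel of $\Aut\g\to\Out\s$ is $\G'C$. Thus
$\G'$ has finite index, and $\G'=\G^0$.

It remains to find the image $O$ of $\Aut\g$ in $\Out\s$. It consists of diagram
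symmetries that preserve the set of highest weights of $\od$. We use the
following automorphisms of block matrices, the last one on $\psq(n)$:
$$
\tau\begin{pmatrix}A&B\\B'&D\end{pmatrix}
=\begin{pmatrix}-A^t&B'^t\\-B^t&-D^t\end{pmatrix},\quad
\pi\begin{pmatrix}A&B\\B'&D\end{pmatrix}=\begin{pmatrix}D&B'\\B&A\end{pmatrix},
\quad
\sigma_q\begin{pmatrix}A&B\\B&A\end{pmatrix}
=\begin{pmatrix}-A^t&\zeta_4B^t\\ \zeta_4B^t&-A^t\end{pmatrix}.
$$
We have $\pi^2=1$, and $\tau^2$ and $\sigma_q^2$ act as $-1$ on $\od$. The list
(I)--(III) shows that the symmetries preserving the highest weights are as
follows.
\begin{itemize}\itemsep0pt
\item For $\spe(n)$, $\osp(2l+1|2n)$, $\osp(2|2n)$, $F(4)$ and $G(3)$, only the
identity.
\item For $\fsl(m|n)$, the simultaneous duality of the factors, induced by
$\tau$.
\item For $\psl(n|n)$, the group generated by this duality (trivial if $n=2$)
and the exchange of the factors, induced by $\tau$ and $\pi$.
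\item For $\psq(n)$, the duality, induced by $\sigma_q$.
\item For $\osp(2l|2n)$ with $l\ge2$, the involution induced by a reflection in
${\rm O}_{2l}$.
\end{itemize}
In each of these cases they all lie in $O$. Together with $C/(C\cap\G')$ this
gives $\F$. It is generated by $\sigma_q$ for $\psq(n)$, by a reflection for
$\osp(2l|2n)$ with $l\ge1$, and by $\pi$ for $\psl(2|2)$. These three generators
split the sequence.

For $D(\alpha)$ we have $\Out\s=\mathfrak S_3$. Put
$(\alpha_1,\alpha_2,\alpha_3)=(\alpha,1,-1-\alpha)$, and identify the $i$-th
factor of $\s$ with $S^2V_2$. The odd bracket is
$$
[u_1\otimes u_2\otimes u_3,\,v_1\otimes v_2\otimes v_3]
=\sum_i\alpha_i\Big(\prod_{j\ne i}\langle u_j,v_j\rangle\Big)u_iv_i ,
$$
where $\langle\,,\rangle$ is the invariant skew form. By Schur's Lemma, an
automorphism inducing $w\in\mathfrak S_3$ is, modulo $\G'$, the permutation $w$
of the factors, multiplied on $\od$ by a scalar $\lambda$. Such a map preserves
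the bracket if and only if $w$ multiplies the vector $(\alpha_i)$ by
$\lambda^2$. The $\alpha_i$ are nonzero and have sum $0$. So a transposition
occurs exactly when two of them are equal, that is, when
$\alpha\in\{1,-2,-\frac12\}$. It is then unique, and we can take $\lambda=1$. A
$3$-cycle occurs exactly when $\alpha^3=1\ne\alpha$, and we can then take
$\lambda^3=1$. This gives $\F$ and a splitting.

Finally we decide the splitting for $\fsl(m|n)$ and for $\psl(n|n)$, $n\ge3$.
The component of $\tau$ consists of the elements $\Ad\diag(X,Y)\circ\tau$, with
$X$ and $Y$ invertible. The square of such an element is
$\Ad\diag(XX^{-t},-YY^{-t})$, where $X^{-t}=(X^t)^{-1}$. It is trivial if and
only if one of $X,Y$ is symmetric and the other is skew. This is possible
exactly when $mn$ is even, which settles $\fsl(m|n)$. For $\psl(n|n)$, such an
involution fixes $\mathfrak{so}_n$ in one factor of $\s$ and $\mathfrak{sp}_n$
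in the other. These have different dimensions, so the involution commutes with
no automorphism exchanging the factors. Hence there is no splitting.

\subsection{The Lie superalgebras of Cartan type}\label{sec:cartan}

Let $\Lambda$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, with augmentation
ideal $\m$, and let $W(n)$ be its superalgebra of derivations. Put
$\varpi=\xi_1\cdots\xi_n$. Let $I(f)$ be the coefficient of $\varpi$ in $f$ (the
Berezin integral), and for $n$ even let $I'(f)=I((1+\varpi)f)$. Then $S(n)$ and
$S'(n)$ are the annihilators in $W(n)$ of $I$ and $I'$, and $H(n)$ is the
derived algebra of the annihilator of $\omega=\sum d\xi_i\circ d\xi_i$. We call
$I$, $I'$ or $\omega$ the {\it defining tensor} of $\g$.\footnote{In \cite{GP} a
volume form is used in place of its Berezin integral. Up to the normalization of
$\varpi$, this gives the same algebras and groups.}

The linear part $\Aut\Lambda\to{\rm GL}(\m/\m^2)$ is split by the linear
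substitutions. Its kernel $\N_{W(n)}$ is unipotent. In the other cases $\N_\g$
is the subgroup of $\N_{W(n)}$ fixing the defining tensor.

Filter $\g=\g^{-1}\supset\g^0\supset\cdots$ by
$\g^i=\{D\in\g:D\m\subset\m^{i+1}\}$. We need the following from \cite{K2}, \S3.
The space $\g^i/\g^{i+1}$ has parity $i$. For each $j$, some $D_j\in\od$ is
congruent to $\partial/\partial\xi_j$ modulo $W(n)^0$. The algebra $\g^0/\g^1$
is $\mathfrak{gl}_n$, $\fsl_n$ or $\mathfrak{so}_n$, and it acts faithfully and
irreducibly on $\g/\g^0$. Finally $\g^2\ne\g^3$ for the values of $n$ in the
table.

\begin{lemma}\label{lem:filt}
Every automorphism of $\g$ preserves $\g^0$.
\end{lemma}

\begin{proof}
The ideal $\n=\ev\cap\g^2$ of $\ev$ acts nilpotently on $\g$, and it is the
kernel of the action of $\ev$ on $\g/\g^0$. Any ideal of $\ev$ acting
nilpotently on $\g$ kills this irreducible module, by Engel's theorem. So $\n$
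is the largest such ideal, and all automorphisms preserve it. They therefore
preserve the $\ev$-module
$$\mathfrak p=\{x\in\od:\ [[x,\n],\od]\subset\n\}.$$
It contains $\od\cap\g^0=\od\cap\g^1$, because
$[[\g^1,\g^2],\g^{-1}]\subset\g^2$. Choose $y\in\n\setminus\g^3$. The cubic part
of some coefficient of $y$ has a nonzero second derivative, so
$[[D_i,y],D_j]\notin\g^1$ for some $i,j$. Hence $\mathfrak p\ne\od$. Since
$\od/(\od\cap\g^0)$ is irreducible, $\mathfrak p=\od\cap\g^0$. Thus
$\g^0=\ev\oplus\mathfrak p$ is preserved.
\end{proof}

\begin{lemma}\label{lem:real}
Conjugation identifies the normalizer of $\g$ in $\Aut\Lambda$ with $\Aut\g$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the enveloping algebra of $\g$, and pair $u\in\mathcal U$
with $f\in\Lambda$ by $(uf)(0)$. This vanishes for $u\in\g^0\mathcal U$. If
$f\ne0$, the product of the $D_j$ matching a monomial of lowest degree in $f$
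pairs nontrivially with $f$. By the Poincar\'e--Birkhoff--Witt theorem
$\mathcal U/\g^0\mathcal U$ has dimension $2^n$, so the pairing identifies
$\Lambda$ with its dual. By Leibniz's rule, the product of $\Lambda$ is dual to
the coproduct.

Let $\varphi\in\Aut\g$. It preserves the coproduct and, by Lemma \ref{lem:filt},
the right ideal $\g^0\mathcal U$. So the formula
$(\varphi(u)\Phi f)(0)=(uf)(0)$ defines $\Phi\in\Aut\Lambda$. Replacing $u$ by
$uD$ gives $\varphi(D)\Phi=\Phi D$ for $D\in\g$. Conversely this relation
implies the formula, so $\Phi$ is unique.
\end{proof}

This settles $W(n)$. In the other cases, {\it $\Phi$ normalizes $\g$ if and only
if it multiplies the defining tensor by a scalar $c$.} The condition is clearly
sufficient. For necessity we check that any tensor of the same kind killed by
$\g$ is a multiple of the defining one.

A linear form of the same parity as $I$ can be written $f\mapsto I(hf)$, with
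$h$ even. If $\g=S(n)$ kills it, then $0=I(D(hf))=I((Dh)f)$ for all $f$ and all
$D\in\g$. So $\g h=0$, and $h$ is constant by the pairing above. The same
argument applies to $I'$. A $2$-form killed by $H(n)$ has constant coefficients,
because $\partial/\partial\xi_j\in H(n)$. It is $\mathfrak{so}_n$-invariant,
hence a multiple of $\omega$.

Let $A$ be the linear part of such a $\Phi$. For $S(n)$ and $S'(n)$, evaluation
at $\varpi$ gives $c=\det A$. For $S'(n)$, evaluation at $1$ also gives $c=1$.
For $H(n)$, the matrix $A$ is an orthogonal similitude with multiplier $c$. So
$A$ lies in $\GL_n$, $\SL_n$ or $(\mathbf O_n\times\G_m)/\bmu_2$ respectively,
and $c=1$ when $A=1$. The linear substitutions in these three groups do
normalize $\g$. Hence $\bAut\g$ is the semidirect product of $\N_\g$ with the
respective group. The last group is $\SO_n\times\G_m$ for $n$ odd. For $n$ even
it is the semidirect product of $(\SO_n\times\G_m)/\bmu_2$ with the group
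generated by a reflection. Theorem \ref{th:aut} is proved. \hfill$\square$

\section{The supercentroid}\label{sec:ctd}

Let $\Ctd(L)$ be the ring of even $k$-linear maps $\chi:L\to L$ with
$\chi[x,y]=[\chi x,y]$.

\begin{proposition}\label{prop:ctd}
We have $L(\g_1,\sigma_1)\simeq L(\g_2,\sigma_2)$ over $k$ if and only if
$L(\g_1,\sigma_1)$ is isomorphic over $R$ to $L(\g_2,\sigma_2)$ or to
$L(\g_2,\sigma_2^{-1})$.
\end{proposition}

\begin{proof}
An eigenspace of an element of $\Ctd(\g)$ is an ideal, so $\Ctd(\g)=k$. Let
$L=L(\g,\sigma)$ and $\chi\in\Ctd(L)$. For $r\in R$ we have
$\chi(r[x,y])=[\chi x,ry]=r\chi[x,y]$. Since $\g$ is perfect, so is $L$, and
$\chi$ is $R$-linear. By (\ref{eq:form}) it extends to an $S_m$-linear map
$\sum\chi_i\otimes z^i$ of $\g\otimes S_m$, with all $\chi_i\in\Ctd(\g)=k$. As
$\chi$ preserves $L$, only multiples $i$ of $m$ occur. Thus $\Ctd(L)=R$.

A $k$-isomorphism of loop algebras is therefore semilinear for a
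$k$-automorphism of $R$. These automorphisms are the maps $t\mapsto c^mt^{\pm1}$
with $c\in k^\times$. Each is realized by the isomorphism
$L(\g_2,\sigma_2)\to L(\g_2,\sigma_2^{\pm1})$ given by $z\mapsto cz^{\pm1}$.
Composing with one of these gives both implications.
\end{proof}

\section{The proofs of Theorems \ref{th:coh}, \ref{th:inv}, \ref{th:iso} and
\ref{th:forms}}\label{sec:tors}

Until \S\ref{sec:end}, $\G\subset\GL_n$ is an arbitrary linear algebraic
$k$-group and $\fl=\Lie\G$.

\subsection{Loop torsors}

Let $\sigma\in\G(k)$ satisfy $\sigma^m=1$. The cocycle $\gamma\mapsto\sigma$
defines the {\it loop torsor} $E_\sigma$ over $R$. It is characterized by having
a point $p\in E_\sigma(S_m)$ with ${}^\gamma p=p\sigma$, and it does not depend
on $m$. If also $\sigma'^m=1$, then
\begin{equation}\label{eq:cob}
E_\sigma\simeq E_{\sigma'}\iff g(\zeta_mz)=\sigma^{-1}g(z)\sigma'
\ \text{ for some } g\in\G(S_m).
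\end{equation}
Taking $g$ constant, we see that conjugate elements give isomorphic torsors.

\begin{proposition}\label{prop:uniq}
Every component of $\G$ contains an element of finite order. If $\sigma,\sigma'$
have finite order, then $E_\sigma\simeq E_{\sigma'}$ if and only if $\bar\sigma$
and $\bar\sigma'$ are conjugate in $\F$.
\end{proposition}

\begin{proof}
By (A), an element lies in the same component as its semisimple part. The latter
lies in a diagonalizable subgroup, which is the product of a torus and a finite
group. Its projection to the finite factor proves the first claim. The image in
$\F$ of any $g\in\G(S_m)$ is constant, so (\ref{eq:cob}) gives ``only if''.

For the converse we may assume $\bar\sigma=\bar\sigma'$. Let $H$ and $H'$ be the
identity components of the centralizers of $\sigma$ and $\sigma'$. Consider
$$\G^0\times H\to\G^0\sigma,\qquad(g,h)\mapsto gh\sigma g^{-1}.$$
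The image of its differential at $(1,1)$ is $(1-\Ad\sigma)\fl+\Lie H$. This is
all of $\fl$, since $\Ad\sigma$ is semisimple. So the image of the map contains
a dense open subset of $\G^0\sigma$. The same holds for $\sigma'$, and the two
open sets meet. Hence $h\sigma$ is conjugate to $h'\sigma'$ for some $h\in H(k)$
and $h'\in H'(k)$.

The roots of unity form a divisible subgroup of $k^\times$, so there is a
homomorphic retraction $\varepsilon$ of $k^\times$ onto them. For a matrix
$g\in\GL_n(k)$, let $\varepsilon(g)$ act by $\varepsilon(c)$ on the generalized
$c$-eigenspace of $g$. This operation commutes with conjugation, is
multiplicative on commuting elements, and fixes the elements of finite order.
Therefore $\varepsilon(h)\sigma$ is conjugate in $\G(k)$ to
$\varepsilon(h')\sigma'$.

The semisimple part of $h$ lies in a torus of $H$. In a basis of weight vectors
this torus is defined by monomial equations, so it contains $\varepsilon(h)$. As
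$\varepsilon(h)$ has finite order, it equals $\lambda(\zeta_m)$ for some
cocharacter $\lambda$ of $H$ and some period $m$ of $\sigma$. Taking
$g=\lambda(z)$ in (\ref{eq:cob}) gives $E_\sigma\simeq E_{\varepsilon(h)\sigma}$.
Likewise $E_{\sigma'}\simeq E_{\varepsilon(h')\sigma'}$, and the result follows.
\end{proof}

\subsection{Lifting the Euler derivation}

\begin{lemma}\label{lem:local}
Let $\G$ be reductive, and let $E$ be a $\G$-torsor over an extension field $K$
of $k$. There is a point $p\in E(\bar K)$ all of whose Galois conjugates lie in
$p\,\G(k)$.
\end{lemma}

\begin{proof}
Take $T$ and $N$ as in (B), and put $\ft=\Lie T\otimes\bar K$. Choose
$q\in E(\bar K)$, and write ${}^\delta q=qc_\delta$ for $\delta$ in the Galois
group. The $x\in\fl\otimes\bar K$ with $\Ad(c_\delta)\,{}^\delta x=x$ for all
$\delta$ make up a $K$-form of $\fl\otimes\bar K$, which is Zariski dense. By
(B), after changing $q$, one such $x$ has centralizer $\ft$. Then ${}^\delta x$
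has centralizer $\ft$ too, so $c_\delta\in N(\bar K)$.

The Galois group thus acts on the set
$$
qN(\bar K)/N(k)\ \simeq\ T(\bar K)/T(k)\ \simeq\ (\bar K^\times/k^\times)^{\dim T}.
$$
This is a $\Q$-vector space, because $\bar K$ and $k$ are algebraically closed.
Write $c_\delta=a\nu$ with $a\in T(\bar K)$ and $\nu\in N(k)$. Then $\delta$
acts by the affine map $y\mapsto a\cdot\nu\,{}^\delta y\,\nu^{-1}$. The orbits
are finite, and the barycenter of an orbit is a fixed coset $pN(k)$.
\end{proof}

\begin{proposition}\label{prop:exist}
If $\G$ is reductive, every $\G$-torsor $E$ over $R$ is a loop torsor.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local} and (C) there are $m$ and points $p_0\in E(k((z)))$ and
$p_\infty\in E(k((z^{-1})))$, where $z^m=t$, whose conjugates under $\gamma$ lie
in $p_0\G(k)$ and $p_\infty\G(k)$. Put $S=S_m$, $B=R[E]\otimes_RS$ and
$\theta=z\,d/dz$. The group $\G$ acts on $B$ by $(gf)(e)=f(eg)$, and this action
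commutes with $\gamma$. Let $B_d$ be the space of $f\in B$ such that
$$
f(p_0g)\in z^{-d}k[[z]]\quad\text{and}\quad f(p_\infty g)\in z^{d}k[[z^{-1}]]
\qquad\text{for all } g\in\G(k).
$$
It is stable under $\G$, hence under $\fl$. By the choice of the two points it
is stable under $\gamma$. The translates of any $f$ span a finite dimensional
space, so $B=\bigcup B_d$.

\medskip
{\it Step 1: a derivation preserving every $B_d$.} Vector bundles over $S$ are
free, so there is a matrix $P\in\GL_n(B)$ with $P(eg)=P(e)g$. By (D), after
multiplying $P$ on the left by an element of $\GL_n(S)$, we have $P(p_0)=z^ah$
with $h\in\GL_n(k[[z]])$, and $P(p_\infty)\in\GL_n(k[[z^{-1}]])$. Note that
$(z^ah)^{-1}\theta(z^ah)=h^{-1}ah+h^{-1}\theta h$. Hence
\begin{equation}\label{eq:log}
P(p)^{-1}\theta\big(P(p)\big)\ \text{ has no pole, for $p=p_0$ and for
$p=p_\infty$.}
\end{equation}

By (B) there is a $\G$-equivariant projection $\pr:\mathfrak{gl}_n\to\fl$. Since
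$E$ is a torsor, the $S$-derivations from $B$ to a $B$-module $M$ are the
elements $A$ of $\fl\otimes M$, and $A$ sends $P$ to $PA$. Since $B$ is smooth
over $S$, the derivation $\theta$ extends to $B$, and two extensions differ by
an element of $\fl\otimes B$. So there is exactly one extension $D$ with
$$\pr(P^{-1}DP)=0 .$$
By uniqueness, $D$ commutes with $\G(k)$.

For $p=p_0$ or $p_\infty$, the map $f\mapsto\theta(f(p))-(Df)(p)$ is an
$S$-derivation. Therefore
$$(Df)(p)=\theta(f(p))-(Af)(p)$$
for some $A$ in $\fl\otimes k((z))$ or $\fl\otimes k((z^{-1}))$ respectively.
Take for $f$ the entries of $P$, multiply by $P(p)^{-1}$ and apply $\pr$. This
gives $A=\pr\big(P(p)^{-1}\theta(P(p))\big)$, which has no pole by
(\ref{eq:log}). Now apply the displayed formula to the translates of an element
of $B_d$. Since $\theta$ does not increase the order of a pole and
$\fl B_d\subset B_d$, we get $DB_d\subset B_d$.

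Put $\partial=m^{-2}\sum_{j=0}^{m-1}\gamma^jD\gamma^{-j}$. This derivation
preserves each $B_d$, commutes with $\G(k)$ and $\gamma$, and satisfies
$\partial t=t$. In particular it acts on $R[E]=B^\gamma$.

\medskip
{\it Step 2: $\partial$ is locally finite.} Let $W\subset B_d$ be a finite
dimensional $\G$-submodule. The $S$-module $\Hom_\G(W,B)$ consists of the
sections of the vector bundle associated with $W^*$. It is thus free of finite
rank, and evaluation at $p_0$ or $p_\infty$ trivializes it over the
corresponding field. So in a fixed $S$-basis, the coordinates of the elements of
$\Hom_\G(W,B_d)$ are Laurent polynomials with poles of bounded order at $0$ and
$\infty$. Hence $\Hom_\G(W,B_d)$ is finite dimensional. It contains all the maps
$\partial^j|_W$, which proves the claim.

\medskip
{\it Step 3: the loop.} The generalized eigenspaces of $\partial$ give a
$\G$-stable grading of the algebra $R[E]$ by the additive group of $k$, with
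$\deg t=1$. Apply to the degrees a $\Q$-linear map $k\to\Q$ fixing $1$. As
$R[E]$ is finitely generated, the result is a grading by $\frac1l\Z$ for some
$l$. This is an action of the multiplicative group on $E$ which commutes with
$\G$ and satisfies $t(c\cdot e)=c^l\,t(e)$.

Choose $e\in E(k)$ above $t=1$. Then $\zeta_l\cdot e$ lies in the same fiber, so
it equals $e\sigma$ for some $\sigma\in\G(k)$, and $\sigma^l=1$. The point
$p(z)=z\cdot e$ of $E(S_l)$ satisfies $p(\zeta_lz)=p(z)\sigma$. Thus
$E\simeq E_\sigma$.
\end{proof}

\begin{proposition}\label{prop:main}
For every linear algebraic $k$-group $\G$, the rule $\bar\sigma\mapsto E_\sigma$
is a bijection from the set of conjugacy classes of $\F$ onto $\Het(R,\G_R)$.
\end{proposition}

\begin{proof}
The map is well defined and injective by Proposition \ref{prop:uniq}. Let $E$ be
a torsor, and let $\mathbf U$ be the unipotent radical of $\G$. The reductive
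group $\G/\mathbf U$ also has component group $\F$. By Propositions
\ref{prop:exist} and \ref{prop:uniq}, there is an isomorphism
$E/\mathbf U\simeq E_\sigma/\mathbf U$ for some $\sigma\in\G(k)$ of finite
order. Its lifts $E\to E_\sigma$ form a torsor under the twist of $\mathbf U$ by
$E$. By (A), this twist is a successive extension of vector bundles. Since
$\Spec R$ is affine, the torsor of lifts is trivial, and $E\simeq E_\sigma$.
\end{proof}

\subsection{Proofs of the four theorems}\label{sec:end}

Now let $\G=\bAut\g$. Apply Proposition \ref{prop:main} to $\G$ and to the
finite group $\F$. Both cohomology sets are identified with the conjugacy
classes of $\F$, and $E_\sigma/\G^0=E_{\bar\sigma}$. This proves Theorem
\ref{th:coh}.

By descent, the forms of $\g\otimes R$ correspond to $\G$-torsors, which are
locally trivial in the \'etale topology because $\G$ is smooth. The torsor of
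$L(\g,\sigma)$ has the $S_m$-point $p$ given by
$p(x)=(x\otimes z^i)\otimes z^{-i}$ for $x\in\g_{(i)}$. It satisfies
${}^\gamma p=p\sigma^{-1}$, so this torsor is $E_{\sigma^{-1}}$. Theorem
\ref{th:forms} now follows from Proposition \ref{prop:main} and (\ref{eq:form}).

By Proposition \ref{prop:uniq}, $L(\g,\sigma_1)\simeq L(\g,\sigma_2)$ over $R$
if and only if $\bar\sigma_1$ and $\bar\sigma_2$ are conjugate. Together with
Proposition \ref{prop:ctd} this proves Theorem \ref{th:iso}.

Finally, under the hypothesis of Theorem \ref{th:inv}, Proposition
\ref{prop:ctd} gives an $R$-linear isomorphism
$L(\g_1,\sigma_1)\simeq L(\g_2,\sigma_2^{\pm1})$. Reducing modulo $t-1$ and
using (\ref{eq:form}), we get $\g_1\simeq\g_2$. \hfill$\square$

\end{document}
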